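\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\eps}{\varepsilon}
\newcommand{\EQ}{{\rm EQ}}
\newcommand{\AX}{{\rm AX}}
\newcommand{\MH}{{\rm H}}
\newcommand{\T}{{\rm T}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}

\title{A Uniform Trace Formula for Prolate and Oblate Spheroidal Cavities\\[1mm]
\large --- {\it Logarithmic Enhancement at the Oblate Bifurcations} ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain a semiclassical trace formula for the spheroidal cavity that holds
for prolate, spherical and oblate shapes, with a remainder bounded uniformly in
the axis ratio $\eta$. It applies to every range of orbit lengths that contains
no closed geodesic of the wall. The curvature determinant of the periodic tori
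is found in closed form and shown never to vanish, which leaves three kinds of
critical deformation. Two of them are described by Fresnel integrals. At the
third, $\eta=\sin(\pi t/n)<1$ with $n$ even, two spheres of periodic orbits
cross. The level density in the wave number $k$ then oscillates with amplitude
$k\ln k$, although the degeneracy of the orbits suggests only $k$. We determine
the coefficient of the logarithm, the constant that accompanies it, and the
whole transition to the standard trace formula.
\end{abstract}

\section{Introduction}

Periodic orbit theory \cite{gutz,bb,bt} relates the shell structure of a finite
fermion system to the short closed trajectories in its mean field. The
spheroidal cavity has long served as the reference model for deformed nuclei and
clusters \cite{strut,nish,ask}. Its orbits bifurcate as the axis ratio varies,
and the standard stationary phase method (SSPM) fails at just those deformations
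where the superdeformed shells appear.

Magner, Arita, Fedotkin and Matsuyanagi \cite{mafm} treated this problem for the
prolate cavity by an improved stationary phase method (ISPM), reviewed in
Ref.~\cite{review}. Their trace formula is continuous at the bifurcations and at
the sphere. They also proposed a general rule, by which a local increase
$\Delta\cK$ of the orbit degeneracy enhances the amplitude by $k^{\Delta\cK/2}$.
Continuity does not imply asymptotic correctness, however, and no error estimate
is attached to the ISPM. Uniform approximations are available for two of the
local situations that occur. Richens \cite{richens} and Sieber \cite{sieber}
described the birth of a torus from a stable orbit. Brack, Meier and Tanaka
\cite{bmt} gave an interpolation formula for the breaking of spherical symmetry
by a quadrupole deformation.

The oblate cavity has a further bifurcation, in which several planar and
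three-dimensional families appear simultaneously when the orbit along the short
axis becomes resonant \cite{nish}. Arita, Sugita and Matsuyanagi \cite{ask}
found strong Fourier peaks of the quantum spectrum near these points and
connected them with oblate superdeformation. We know of no trace formula that is
valid there.

In this paper we derive a trace formula for all axis ratios, together with a
uniform bound on its error. In \S2 we evaluate the curvature determinant and use
it to list all critical deformations. In \S3 we find the transition function for
each of them. The functions in \S\S3.3 and 3.4 are of the known Fresnel type
\cite{richens,sieber,bmt}; our contribution there consists of the explicit
amplitudes and the error bounds. The oblate transition of \S3.5 is new. The
complete result is stated in \S4. In \S5 we show that the ISPM contains a
superfluous term of leading order, and that the $k^{\Delta\cK/2}$ rule fails by a
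logarithm at the oblate bifurcations. The work is entirely analytical.

\section{Classical mechanics for prolate and oblate cavities}

\subsection{Caustics and actions}

We fix the equatorial radius $a$, denote the semi-axis along $z$ by $b=\eta a$,
and take unit momentum. For $\eta\ne1$ put
\[
(q,v)_\lambda=\frac{q_xv_x+q_yv_y}{a^2-\lambda}+\frac{q_zv_z}{b^2-\lambda}.
\]
The quadrics $(q,q)_\lambda=1$ are confocal, and $\lambda=0$ is the wall. For a
chord through $q$ with unit direction $v$,
\begin{equation}
(q,v)_\lambda^2-(v,v)_\lambda\bigl[(q,q)_\lambda-1\bigr]
=\frac{Q(\lambda)}{(a^2-\lambda)^2(b^2-\lambda)},\qquad
Q(\lambda)=(\lambda-\lambda_1)(\lambda-\lambda_2).
\label{chasles}
\end{equation}
The caustic parameters $0<\lambda_1\le\lambda_2$ are conserved by the reflections
\cite{moser}, and the angular momentum $l$ about the $z$-axis satisfies
$l^2=Q(a^2)/(a^2-b^2)$. One has $\lambda_1\le a^2\le\lambda_2\le b^2$ in the
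prolate cavity and $b^2\le\lambda_2\le a^2$ in the oblate one. Write
\begin{equation}
y^2=(b^2-\lambda)Q(\lambda)=(e_1-\lambda)(e_2-\lambda)(e_3-\lambda),
\qquad e_1\le e_2\le e_3 .
\end{equation}
Along the whole line carrying the chord, the radial confocal coordinate obeys
$\lambda\le e_1$, the angular one obeys $e_2\le\lambda\le e_3$, and $|d\lambda|/y$
is the same for both. The radial action per chord and the angular action are
\begin{equation}
W=\int_0^{e_1}\frac{Q\,d\lambda}{(a^2-\lambda)y},\qquad
J=-\frac1{2\pi}\int_{e_2}^{e_3}\frac{Q\,d\lambda}{(a^2-\lambda)y},
\label{actions}
\end{equation}
with $y>0$. The number of angular oscillations per chord is
\begin{equation}
\nu=-\frac1{2\pi}\frac{\partial W}{\partial J}
=\frac1\tau\int_0^{e_1}\frac{d\lambda}{y},\qquad
\tau=\int_{e_2}^{e_3}\frac{d\lambda}{y}=\int_{-\infty}^{e_1}\frac{d\lambda}{y}
=\frac{2\,{\bf K}(m)}{\sqrt{e_3-e_1}},
\label{nu}
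\end{equation}
where ${\bf K}$ is the complete elliptic integral with parameter
$m=(e_3-e_2)/(e_3-e_1)$.

There are two types of torus. Type I comprises all prolate tori and the oblate
ones with $\lambda_1<b^2$. Their angular motion crosses the equatorial plane, so
that its action variable is $2J$. Type II comprises the oblate tori with
$\lambda_1>b^2$. Their reflections alternate between two zones of the wall, and
each zone has the action variable $J$.

Taking $l\ge0$, the periodic tori with $n$ reflections are the stationary points
of
\begin{equation}
S(J,l)=nW(J,l)+2\pi jJ+2\pi tl ,
\label{S}
\end{equation}
and the stationary value is the orbit length $L$. The integers $n,j,t$ include
repetitions, and we write $\phi=\pi t/n$. For type I, $j=2u$ is even, and
$(n,t,u)$ is the label used in Ref.~\cite{mafm}. For type II, $n$ is even. The
meridian-plane tori have $l=0$. They are regular tori, since the terms in $|l|$
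contained in (\ref{actions}) disappear after an integer change of action
variables.

\subsection{Curvature of the periodic tori}

For a periodic torus define
\begin{equation}
\ell=L/n,\qquad \Lambda=2b\sqrt{\lambda_1\lambda_2}\,/\ell .
\end{equation}
In Appendix A we show that the Hessian of $S$ is diagonal in the caustic
parameters, with
\begin{equation}
\frac{\partial^2S}{\partial\lambda_i^2}
=\frac{L\,(\Lambda-\lambda_i)}{4\lambda_i(a^2-\lambda_i)(b^2-\lambda_i)},
\label{diag}
\end{equation}
and that the curvature determinant is
\begin{equation}
K\equiv\det\frac{\partial^2W}{\partial(2J,l)^2}
=\frac{\pi^2\ell^2\,(a^2-b^2)\,Q(\Lambda)}
{\tau^2(\lambda_2-\lambda_1)^2\,Q(0)\,Q(b^2)} .
\label{K}
\end{equation}

The number $\Lambda$ has a geometrical meaning. Far along the line of a chord,
the angular coordinate tends to $\lambda_\infty=a^2v_z^2+b^2(1-v_z^2)$. By
(\ref{chasles}) at $\lambda=0$, the chord has the length
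\[
2|(q,v)_0|/(v,v)_0=2b\sqrt{\lambda_1\lambda_2}\,/\lambda_\infty .
\]
Hence $\Lambda$ is the harmonic mean of $\lambda_\infty$ over any orbit of the
torus. On the torus $\lambda_\infty$ ranges over $[e_2,e_3]$, so that
\begin{equation}
e_2<\Lambda<e_3 .
\label{interlace}
\end{equation}
The polynomial $Q$ has no zero in this interval. Therefore $K\ne0$ on every
periodic torus of every spheroid, and no bifurcation takes place on a regular
torus. For ellipsoids with distinct axes, nondegeneracy and injectivity of the
frequency map are studied in Refs.~\cite{pt,crr,dr}.

\subsection{Equatorial, axial and hyperboloidal orbits}

All other periodic orbits have a multiple root of $y^2$. On a separatrix,
$e_1=e_2$, the period $\tau$ is infinite. By (\ref{nu}), a reflection then
translates the variable $\int d\lambda/y$ of the angular motion by the nonzero
amount $2\int_{-\infty}^0d\lambda/y$. Only orbits whose reflection points stay at
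$\lambda=e_2$ can close. These are the long diameter of the prolate cavity and
equatorial orbits of the oblate one. For $e_1<e_2=e_3$, that is $J=0$, there are
two possibilities.

If $\lambda_2=b^2$, the orbit lies in the equatorial plane. The periodic ones are
the polygons and diameters $(n,t)$, $2t\le n$, for which (\ref{nu}) gives
\begin{equation}
L_\EQ=2na\sin\phi,\qquad \partial W/\partial J=-4\chi,\qquad
\sin\chi=\eta^{-1}\sin\phi .
\label{chi}
\end{equation}

If $\lambda_1=\lambda_2=\mu\in(b^2,a^2]$, the cavity is oblate and the chords are
generators of a hyperboloid. Put $\zeta=\sqrt{a^2-b^2}$, so that
$l=(a^2-\mu)/\zeta$. The integrals are elementary, and at $J=0$
\begin{equation}
W=2b-2\chi_0l,\qquad \frac{\partial W}{\partial J}=-4\psi,\qquad
\sin\chi_0=\eta,\qquad \sin\psi=\frac b{\sqrt\mu}.
\label{edge}
\end{equation}
We call the segment $J=0$, $0\le l\le\zeta$ the edge. Its end $l=0$ is the axial
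orbit, with $L_\AX=2nb$ and $n$ even. The actions of the two circular modes about
this orbit are $I_+=J+l$ and $I_-=J$, interchanged for the opposite sense of
rotation. Thus the axial orbit is the corner of a quadrant $I_\pm\ge0$.

Note that $W$ is exactly linear along the edge. Consequently the hyperboloidal
orbits close only for $\chi_0=\phi$ with $n$ even, and then they all close
together. Starting from any point of the wall, the next reflection point is
obtained by a rotation through $\pm2\phi$ combined with $z\to-z$. We thus have
two spheres $\Sigma_\pm$ of periodic orbits. Their equators are the polygons
$(n,t)$, and they cross at their poles, in the axial orbit.

\subsection{Bifurcations}

A family of periodic orbits is called clean if the Hessian of the length is
nondegenerate transversally to it. The tori are clean by \S2.2. Appendix B shows
that the equatorial and axial orbits are clean unless $\sin n\chi=0$ or
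$\sin n\chi_0=0$, respectively. All these clean families persist under small
changes of $\eta$. The complete list of critical deformations is therefore:
\begin{itemize}
\item[(a)] the equatorial bifurcations, $\eta=\sin\phi/\sin(\pi u/n)$ with
$0<2u<n$ and $u\ne t$;
\item[(b)] the sphere, $\eta=1$;
\item[(c)] the oblate resonances, $\eta=\sin\phi<1$ with $n$ even.
\end{itemize}
This agrees with the bifurcation points found in Refs.~\cite{nish,ask}.

\section{Trace formulas for the spheroid}

\subsection{Multiple-reflection integral and its reductions}

Let $k_p$ be the Dirichlet wave numbers. We select orbit lengths by a smooth
window $w(L)$ of compact support in $L>0$, and study
\begin{equation}
G(k)=\frac1\pi\sum_p\int dL\,w(L)\,e^{i(k-k_p)L}.
\label{G}
\end{equation}
A term ${\rm Re}\,A_\beta e^{ikL_\beta}$ of the level density
$\sum_p\delta(k-k_p)$ appears in $G$ as
\[
G_\beta=w(L_\beta)A_\beta e^{ikL_\beta}.
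\]
The window may depend smoothly on $\eta$. We assume throughout that its support
contains no length of a closed geodesic of the wall, repetitions included. The
periodic orbits in the window then stay away from grazing incidence, and $n$ is
bounded.

We start from the known multiple-reflection representation \cite{bb,bog}, whose
mathematical basis is given in Refs.~\cite{am,gm,hz}. Up to terms smaller than
any power of $1/k$,
\begin{equation}
G(k)=\sum_n\frac1{\pi n}\Bigl(\frac{ik}{2\pi}\Bigr)^n
\int d^2q_1\cdots d^2q_n\;c_n\,e^{ikL(q)},\qquad
L(q)=\sum_{i=1}^n|q_{i+1}-q_i| ,
\label{start}
\end{equation}
where the $q_i$ lie on the wall and $q_{n+1}=q_1$. The amplitude $c_n$ vanishes
near $q_{i+1}=q_i$ and has an expansion in $1/k$. On periodic orbits its leading
term is
$w(L)L\prod_i\bigl|\det\partial_{q_i}\partial_{q_{i+1}}|q_{i+1}-q_i|\bigr|^{1/2}$.
The construction depends smoothly on the wall, and hence on $\eta$. The $n$-th
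term is the trace of a quantization of the $n$-th power of the billiard map, and
it can be split by a partition of unity in phase space. Let $\eps$ denote the
deviation of $\eta$ from a critical value. We use two standard reductions.

First, let $M$ be a $\cK$-dimensional family that is clean at $\eps=0$. Stationary
phase in the transverse directions gives its contribution as
\begin{equation}
k^{\cK/2}\int_M c\;e^{ik(L_0+\eps F)},\qquad
F|_{\eps=0}=\partial_\eta L|_M ,
\label{red1}
\end{equation}
with $c$ and $F$ smooth in $\eps$. For $\eps\ne0$ the critical points of $F$ are
the periodic orbits near $M$.

Second, wherever $e_1<e_2$ the billiard map has smooth action variables, the
vanishing ones being those of harmonic oscillators \cite{eliasson}. Taking the
trace in the eigenbasis of the quantized actions and applying Poisson summation
\cite{bt,richens}, one obtains for each sense of rotation
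\begin{equation}
k^2\sum_{j,t}\iint dJ\,dl\;c\;e^{ikS(J,l)} .
\label{red2}
\end{equation}
The integration is over the allowed region, and $c$ is smooth up to its boundary.
On periodic orbits the leading term of $c$ is $2w(L)L/\pi n$ times the Maslov
factor, which is $i^{\,n-j}$ for type I and $(-1)^j$ for type II.

\subsection{Amplitudes away from the critical deformations}

Stationary phase in (\ref{red2}) gives $|A_\T|=2fkL/(n^2\sqrt{|K|})$ for a torus.
Here and below $f=2$ if $l\ne0$ and $f=1$ if $l=0$. By (\ref{diag}) and
(\ref{interlace}), the Hessian is positive for oblate tori of type I and
indefinite otherwise. With (\ref{K}), all three-dimensional and meridian-plane
tori therefore have
\begin{equation}
A_\T=e^{i\alpha}\,\frac{2fk}{\pi n}\,\tau\,(\lambda_2-\lambda_1)
\left|\frac{Q(0)\,Q(b^2)}{(a^2-b^2)\,Q(\Lambda)}\right|^{1/2},\qquad
e^{i\alpha}=\begin{cases}
i^{\,n-j}&\text{prolate},\\ i^{\,n-j+1}&\text{oblate, type I},\\
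(-1)^j&\text{type II}.\end{cases}
\label{AT}
\end{equation}
This replaces the second derivatives of elliptic integrals needed in
Ref.~\cite{mafm}. The equatorial and axial amplitudes, with their phases, are
(Appendix B)
\begin{equation}
A_\EQ=fa\sqrt{\frac{ka\sin^3\phi}{\pi n}}\;\frac{e^{i\pi/4}\,i^{\,n-1}}{\sin n\chi},
\qquad A_\AX=-\frac{b}{\pi\sin^2n\chi_0}.
\label{AEQ}
\end{equation}
When $\sin\chi$ or $\sin\chi_0$ exceeds 1, the angle is taken with real part
$\pi/2$ and negative imaginary part. The SSPM error of each clean family is $O(1)$
or smaller.

\subsection{Bifurcations of the equatorial orbits}

Both this case and the next involve the function
\begin{equation}
\Phi(\kappa)=\erfc\xi-\frac{e^{-\xi^2}}{\sqrt\pi\,\xi},\qquad \xi=\sqrt{-i\kappa},
\end{equation}
with the principal root. It is $O(|\kappa|^{-3/2})$ for large $|\kappa|$.

In case (a) only the term $j=2u$ of (\ref{red2}) is nearly stationary at the
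boundary $J=0$. The other terms give $k^{1/2}e^{ikL_\EQ}$ times a smooth function
of $\eps$, up to $O(1)$. Since $\partial_l^2S=2n/(a\sin\phi)>0$ at the equatorial
orbit, the $l$-integration is done by stationary phase. As $e_3-e_2\to0$ the
angular motion becomes harmonic and $Q(\Lambda)/Q(b^2)\to1/2$, so that
\begin{equation}
K\to\frac{2(a^2-b^2)}{b^2(b^2-a^2\sin^2\phi)}\ne0 .
\label{KEQ}
\end{equation}
This limit agrees with the equatorial determinant of Ref.~\cite{mafm}. By the
Morse lemma the remaining integral is
\[
k^{3/2}\int_{-\delta}^\infty dx\;c(x)\,e^{ik(L_\T\pm x^2)},\qquad
L_\EQ=L_\T\pm\delta^2 ,
\]
where the sign is that of $K$. The boundary slope $\partial_JS=4(\pi u-n\chi)$ has
a simple zero in $\eps$. Hence so has $\delta$, and the torus is real
($\delta>0$) on the side away from the sphere.

Following Bleistein \cite{bleistein}, write $c(x)=c(0)+xc_1(x)$. The first term
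gives $\frac12G_\T\erfc(-\xi\,{\rm sgn}\,\delta)$ with $\kappa=k(L_\EQ-L_\T)$.
After an integration by parts, the second gives another smooth multiple of
$k^{1/2}e^{ikL_\EQ}$, plus $O(1)$. The higher orders of $c$ also give $O(1)$. The
total smooth multiple is fixed by letting $k\to\infty$ at fixed $\eps\ne0$, where
(\ref{AEQ}) must be recovered. The contribution is thus
$G_\EQ+\Theta(\delta)G_\T+\Delta G_{\rm a}+O(1)$, uniformly in $\eps$, where
$\Theta$ is the step function and
\begin{equation}
\Delta G_{\rm a}=-\tfrac12\,{\rm sgn}\,\delta\;G_\T\,
\Phi\bigl(k(L_\EQ-L_\T)\bigr).
\label{Ga}
\end{equation}

For $\delta<0$ the torus is a ghost, and $L_\T$ and $A_\T$ mean their analytic
continuations in $\eta$. This is legitimate because the coefficient produced by
the integral is smooth in $\eps$ and equals $wA_\T$ for $\delta>0$. For
$\delta<0$ the two differ by $O(k\eps^2)$, while $\Phi=O(1/k\eps^2)$.

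\subsection{Spherical limit}

At $\eta=1$ the polygons form clean families with $\cK=3$ and the diameters with
$\cK=2$, so we use (\ref{red1}). Let $x$ be the $z$-component of the unit normal
to the polygon, or of the direction of the diameter. Then
$\partial_\eta L=\sum_i(z_{i+1}-z_i)^2/\ell$ equals $L(1-x^2)/2$ for polygons and
$Lx^2$ for diameters.

In both cases $F$ has a nondegenerate critical manifold $\beta$ of codimension one
at $x=0$, and one of codimension two, $\gamma$, at $|x|=1$. Both persist for
$\eps\ne0$. For polygons, $\beta$ is the meridian-plane torus and $\gamma$ the
equatorial polygon. For diameters, $\beta$ is the equatorial diameter and $\gamma$
the axial one. Redefine $x$ by $L_0+\eps F=L_\beta+(L_\gamma-L_\beta)x^2$ and
integrate over the level sets of $x$. This gives
\[
k^{\cK/2}e^{ikL_\beta}\int_0^1dx\;c(x)\,e^{i\kappa x^2},\qquad
\kappa=k(L_\gamma-L_\beta),
\]
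where $c$ is smooth and even by the Morse--Bott lemma.

At $\eps=0$ the function $c$ is constant, by rotational symmetry. Hence
$c(x)=c(0)+\eps x^2c_1(x)$. The first term gives $G_\beta\erf\xi$. The second gives
\[
k^{\cK/2}e^{ikL_\beta}\,\frac{\eps}{2i\kappa}
\Bigl[c_1(1)e^{i\kappa}-\int_0^1dx\,(xc_1)'e^{i\kappa x^2}\Bigr].
\]
Here $\eps/\kappa=O(1/k)$ and the last integral is $O((1+|\kappa|)^{-1/2})$. The
higher orders of $c$ contribute an error of the same size. We again fix the
boundary term by the limit $k\to\infty$ at fixed $\eps$. The contribution is
\begin{equation}
G_\beta+G_\gamma+\Delta G_{\rm b}
+O\Bigl(\frac{k^{\cK/2-1}}{\sqrt{1+|\kappa|}}\Bigr),\qquad
\Delta G_{\rm b}=-G_\beta\,\Phi\bigl(k(L_\gamma-L_\beta)\bigr),
\label{Gb}
\end{equation}
on both sides of the sphere.

\subsection{Oblate resonances}

In case (c) we put
\begin{equation}
\eps=\eta-\sin\phi,\qquad \kappa=k(L_\AX-L_\EQ)=2nka\,\eps,\qquad
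\cA=4ka^2/n .
\end{equation}
We parametrize the edge by $s=l/\zeta$. At $\eps=0$, Eq.~(\ref{edge}) gives
\begin{equation}
\cot\psi=\sqrt{1-s}\,\cot\phi,\qquad \partial_JS=2\pi j-4n\psi .
\end{equation}
The angle $\psi$ increases from $\phi$ to $\pi/2$. The spheres $\Sigma_\pm$ are
therefore clean except at the poles ($j=2t$) and on the circles
\begin{equation}
s_j=1-\tan^2\phi\,\cot^2\frac{\pi j}{2n},\qquad j=2t+1,\dots,n-1 .
\end{equation}
Cleanness at the equator follows from Appendix B. For $\eps<0$ a three-dimensional
torus grows out of each circle. A hyperbolic meridian-plane torus, which we call
H, grows out of the poles. Its amplitude (\ref{AT}) at birth is $\cA$.

The end point $J=0$ of each integral in (\ref{red2}) produces the factor
$i/k(\partial_JS+i0)$. We sum over $j$, using $\sum_j(-1)^j/(z-\pi j)=1/\sin z$,
and over both senses of rotation. For $\eps\to0$ at fixed $\kappa$ the result is
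the edge integrand
\begin{equation}
w\,\frac{\cA}{i\pi}\,e^{ikL_\AX}\,\varrho(s)\,e^{-i\kappa s}\,ds,\qquad
\varrho(s)=\frac{n\sin\phi\cos\phi}{\sin[2n\psi(s)-i0]} .
\label{rho}
\end{equation}
Its singularities are
\begin{equation}
\varrho=\frac1s+\varrho_0+O(s),\qquad
\varrho\simeq\frac{r_j}{s-s_j-i0},\qquad
\varrho=-\frac{\sin^2\phi}{2\sqrt{1-s}}+O(\sqrt{1-s}),
\label{sing}
\end{equation}
at $s=0$, $s_j$ and $1$, respectively, where
\begin{equation}
\varrho_0=-\frac{1+2\cos^2\phi}{4},\qquad
r_j=(-1)^j\frac{\sqrt{1-s_j}\,\sin^2\phi}{\sin^2(\pi j/2n)} .
\end{equation}

The pole at $s=0$ is not integrable, because the two edges cannot be treated
separately near the corner. There the phase can be brought exactly to the form
$L_\MH-XY$ on a quadrant $X,Y\ge-\delta$, with $\delta$ proportional to $-\eps$
near $\eps=0$. Integrating first over $Y$, we find
\begin{equation}
N\equiv\frac k{2\pi}\iint_{X,Y\ge-\delta}\!\!dX\,dY\,e^{-ikXY}
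=\frac1{2\pi i}\int_{-\delta}^\infty\frac{e^{ik\delta X}dX}{X-i0}
=\Theta(\delta)+\frac{E_1(i\sigma)}{2\pi i},
\label{N}
\end{equation}
where $E_1(z)=\int_1^\infty e^{-zs}ds/s$ and
\begin{equation}
\sigma=k\delta^2=k(L_\MH-L_\AX).
\end{equation}
This accounts for the term $1/s$ on the whole half-line $s>0$. We subtract that
term from (\ref{rho}) and integrate. We then remove the large-$\kappa$ terms
generated by (\ref{sing}), which are already contained in the SSPM. What remains is
\begin{align}
D(\kappa)={}&\int_0^1ds\Bigl(\varrho(s)-\frac1s\Bigr)e^{-i\kappa s}-E_1(i\kappa)
-\frac{\varrho_0}{i\kappa}\nonumber\\
&+\frac{\sin^2\phi}{2}\sqrt{\frac{\pi}{-i\kappa}}\,e^{-i\kappa}
-2\pi i\,\Theta(-\kappa)\sum_{j=2t+1}^{n-1}r_je^{-i\kappa s_j},
\label{D}
\end{align}
which is $O(|\kappa|^{-3/2})$ for large $|\kappa|$.

Appendix C constructs the normal forms and estimates the errors of these steps.
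The outcome is that the whole group of orbits contributes the SSPM terms of its
real members, plus
\begin{equation}
\Delta G_{\rm c}=\frac{G_\MH}{2\pi i}
\Bigl[E_1(i\sigma)-\frac{e^{-i\sigma}}{i\sigma}\Bigr]
+w(L_\AX)\,\frac{\cA}{i\pi}\,e^{ikL_\AX}D(\kappa).
\label{Gc}
\end{equation}
The error is $O(\ln k)$ uniformly in $\eps$, and $O(1)$ for $\sigma\ge1$. For
$\eps>0$, $G_\MH$ is continued analytically as in \S3.3. Unlike cases (a) and (b),
this transition has two scales: the first term varies over $\eps\sim k^{-1/2}$ and
the second over $\eps\sim k^{-1}$.

\section{Total level density and shell energy}

Let $\eta$ range over a compact interval of $(0,\infty)$, with $w$ as in \S3.1.
Only finitely many values of $n$, and hence of the critical deformations, occur.
Near any given $\eta$, each periodic orbit belongs either to a persisting clean
family or to one of the groups treated in \S\S3.3--3.5. Adding the contributions
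and using compactness, we arrive at our main result:
\begin{equation}
G(k)=\sum_{\text{real orbits}}w(L_\beta)A_\beta e^{ikL_\beta}
+\sum\Delta G_{\rm a}+\sum\Delta G_{\rm b}+\sum\Delta G_{\rm c}+{\cal R},
\label{total}
\end{equation}
\begin{equation}
|{\cal R}|\le C\left[\Bigl(\frac1{ka}+|\eta-1|\Bigr)^{-1/2}+\ln ka\right]
\qquad(ka\ge2),
\label{error}
\end{equation}
with $C$ independent of $k$ and $\eta$. The logarithm can be omitted unless
$\sigma<1$ for one of the oblate resonances. In particular, it is absent for
$\eta\ge1$.

The amplitudes are (\ref{AT}) and (\ref{AEQ}), and the corrections are (\ref{Ga}),
(\ref{Gb}) and (\ref{Gc}). Each correction is included in a fixed neighborhood of
its critical deformation. At the ends of that neighborhood it is $O(k^{-1/2})$, so
the choice of neighborhood is immaterial. At a critical deformation itself,
(\ref{total}) is understood as a limit.

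The torus terms are of order $k$ and rise to $k^{3/2}$ at the sphere. The remainder
is thus smaller than they are by a full power of $k$ at every deformation, apart
from the logarithm. An isolated axial orbit is of the same order as the remainder
when tori lie in the same window.

At the usual leading order \cite{strut,mafm}, the orbits in the window contribute
$(\hbar^2k_F/m_0)\,{\rm Re}\,G(k_F)$ to the shell energy, with $w(L)$ replaced by
$w(L)/L^2$. Here $m_0$ is the particle mass and $k_F$ the Fermi wave number. The
enhancements found below carry over to this quantity.

\section{Enhancement of the amplitudes at the bifurcation points}

\subsection{Equatorial bifurcations and comparison with the ISPM}

At a bifurcation of kind (a), \S3.3 shows that the parent and the newborn torus
together contribute
\begin{equation}
\tfrac12G_\T+O(k^{1/2}),\qquad
|A_\T|=\frac{2\sqrt2\,fkab\sin\phi}{n}
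\sqrt{\frac{\eta^2-\sin^2\phi}{|\eta^2-1|}} ,
\label{half}
\end{equation}
where (\ref{KEQ}) has been used. This confirms the enhancement by $\sqrt k$ over
the parent orbit, on which the explanation of prolate superdeformation in
Ref.~\cite{mafm} rests.

In the ISPM, the torus term at the bifurcation also tends to half of its SSPM
value. A separate equatorial term is added to it, however. Consider the star
$(5,2)$, for instance, and convert the equatorial amplitude of Ref.~\cite{mafm} at
the bifurcation to a density in $k$. Its modulus for large $k$ is again
$\frac12|A_\T|$. Equation (\ref{half}) leaves no room for a second term of order
$k$, since both terms come from the same region of phase space. A related
observation was made for power-law potentials in Ref.~\cite{ma17}.

\subsection{Logarithmic enhancement in the oblate cavity}

We now let $\eps\to+0$ at fixed $k$ in case (c). The divergent SSPM terms cancel
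against the subtractions in (\ref{Gc}), up to $O(1)$. By (\ref{edge}), the phase
near the corner is
\[
S\simeq L_\AX-\frac{2n\eps}{\cos\phi}(I_++I_-)-\frac{2n\sin\phi}{a}I_+I_- .
\]
Its stationary value gives $\kappa^2/\sigma\to kL\cos^2\phi$, where $L=2nb$. We
also have $E_1(z)=-\gamma_E-\ln z+o(1)$, with $\gamma_E$ Euler's constant. The
resonant orbits therefore contribute
\begin{equation}
w(L)\,\frac{2ka^2}{i\pi n}\,e^{ikL}
\left[\ln(kL\cos^2\phi)+\gamma_E+\frac{i\pi}2
+2\int_0^1\Bigl(\varrho-\frac1s\Bigr)ds\right]+O(\ln k).
\label{log}
\end{equation}
The leading oscillation of the level density is
\begin{equation}
\delta g(k)\simeq\frac{2a^2}{\pi n}\,k\ln(ka)\,\sin(2nbk),\qquad
\eta=\sin\frac{\pi t}{n}<1,\quad n\ \text{even}.
\label{loglaw}
\end{equation}

No family at this deformation has degeneracy above $\cK=2$. The $k^{\Delta\cK/2}$
rule would thus give order $k$, as would any torus amplitude multiplied by Fresnel
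integrals. The logarithm comes from the crossing of $\Sigma_+$ and $\Sigma_-$.
Such logarithms are familiar for oscillatory integrals whose critical sets cross
\cite{agv}. Here the crossing is enforced by the linearity of $W$ in (\ref{edge}),
and it occurs on a dense set of oblate shapes.

\subsection{Examples}

The resonances relevant to Ref.~\cite{ask} are $(n,t)=(4,1)$ at $\eta=1/\sqrt2$
and $(6,1)$ at the superdeformed shape $\eta=1/2$. Their lengths are $L=8b$ and
$12b$. We check that both are admissible in the sense of \S3.1. One oscillation in
latitude of a geodesic has a length between $2\pi b$ and the meridian perimeter $P$
\cite{karney}, and $P\le\pi\sqrt{2(a^2+b^2)}$. In both cases $P<L<4\pi b$, and $L$
is less than the length $2\pi a$ of the equator. Hence (\ref{loglaw}) is a
statement about the exact Dirichlet spectra of these two spheroids.

For $(4,1)$ the substitution $s=1-x^2$ gives
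\[
\varrho\,|ds|=\frac{(1+x^2)^4\,dx}{2(x^2-1)(x^4-6x^2+1)}
=\Bigl[\frac{x^2+11}{2}+\frac2{1-x^2}
+\sum_\pm\frac{2\sqrt2\,x_\pm^3}{x^2-x_\pm^2}\Bigr]dx ,
\]
with $x_\pm=\sqrt2\pm1$. It follows that
\begin{equation}
\int_0^1\Bigl(\varrho-\frac1s\Bigr)ds
=\frac{17}3+2\ln2-6\sqrt2\ln(1+\sqrt2)+i\pi(4-3\sqrt2).
\end{equation}
The bracket in (\ref{log}) is then approximately $\ln kL-0.97+0.05i$. For nuclear
sizes the logarithm is moderate. Even so, the oscillation is shifted by almost a
quarter period relative to the SSPM term of the newborn torus H.

This example also provides an independent check of (\ref{Gc}). The torus H is the
butterfly, with $\nu=1/2$, $\lambda_1=a^2b^2/\zeta^2$, $\lambda_2=a^2$ and
$\Lambda=2b^2$. From \S2.2 and (\ref{AT}),
\[
L_\MH=\frac{4a^2}{\zeta},\qquad
A_\MH=\frac{ka^4b^2}{\pi\zeta^4}\,
{\bf K}\Bigl(\frac{a^2(a^2-2b^2)}{\zeta^4}\Bigr).
\]
Setting $\chi_0=\pi/4+\Delta$ and expanding, we find, up to $O(1)$,
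\[
\frac{A_\MH}{2\pi\sigma}=\frac{a(1+3\Delta)}{16\sqrt2\,\pi\Delta^2},\qquad
A_\AX=-\frac{a(1+\Delta)}{16\sqrt2\,\pi\Delta^2},\qquad
\frac{\cA\varrho_0}{\pi\kappa}=-\frac{a}{8\sqrt2\,\pi\Delta}.
\]
These are the three pole terms multiplying $e^{ikL_\AX}$ in (\ref{total}). Both the
double and the simple poles cancel, as they must.

\section{Conclusion}

Equations (\ref{total}) and (\ref{error}) give the oscillating level density of the
spheroidal cavity on both sides of the sphere, with an error that stays controlled
through every bifurcation. All torus amplitudes follow from the single expression
(\ref{AT}). For prolate shapes the formula confirms the enhancement caused by the
birth of three-dimensional orbits and fixes its coefficient. For oblate shapes it
reveals a stronger enhancement, of order $k\ln k$, which cannot be found by
counting degeneracies.

Lengths of closed geodesics of the wall, where whispering-gallery orbits
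accumulate, are not covered. We have also not evaluated the constant in
(\ref{error}). The accuracy at the wave numbers of real nuclei and clusters remains
to be tested against quantum spectra.

\appendix

\section{Curvatures}

Let $l\ne0$; Eq.~(\ref{K}) extends to $l=0$ by continuity. With $\nu=j/n$ held
fixed, define
\[
\langle F\rangle=\int_0^{e_1}\frac{F\,d\lambda}{y}
-\nu\int_{e_2}^{e_3}\frac{F\,d\lambda}{y}.
\]
Each integral is regarded as half of a loop integral around its branch points, so
that we may differentiate under the integral sign. Then
$S/n=\langle Q/(a^2-\lambda)\rangle+2\phi l$. Writing
\[
Q=(a^2-\lambda)(a^2-\lambda-h)+(a^2-b^2)l^2,\qquad h=2a^2-\lambda_1-\lambda_2,
\]
the stationarity conditions in $h$ and $l$, and the stationary value, are
\begin{equation}
\langle1\rangle=0,\qquad
2\phi l=-Q(a^2)\Bigl\langle\frac1{a^2-\lambda}\Bigr\rangle,\qquad
\ell=-\langle\lambda\rangle .
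\label{stat}
\end{equation}
These relations do not require $\nu$ or $\phi/\pi$ to be rational.

Every term of $S$, including $l\propto\sqrt{Q(a^2)}$, is a superposition of the
functions $\sqrt{(\lambda-\lambda_1)(\lambda-\lambda_2)}$. Hence $S$ obeys the
Euler--Poisson--Darboux equation
$2(\lambda_1-\lambda_2)\partial_1\partial_2S=\partial_2S-\partial_1S$, a device
familiar from Whitham theory \cite{tian}. Thus $\partial_1\partial_2S=0$ at a
stationary point. Using (\ref{stat}), we also get
\begin{equation}
\frac{\partial_1^2S}{n}
=-\frac14\Bigl\langle\frac1{a^2-\lambda}
\Bigl[\frac{\lambda-\lambda_2}{\lambda-\lambda_1}
-\frac{a^2-\lambda_2}{a^2-\lambda_1}\Bigr]\Bigr\rangle
=-\frac{\lambda_1-\lambda_2}{4(a^2-\lambda_1)}
\Bigl\langle\frac1{\lambda-\lambda_1}\Bigr\rangle .
\label{S11}
\end{equation}
Now apply $\langle\cdot\rangle$ to the identity
\[
2y\frac{d}{d\lambda}\frac{y}{\lambda-\lambda_1}
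=-(\lambda-\lambda_1)
-\frac{(\lambda_1-\lambda_2)(b^2-\lambda_1)}{\lambda-\lambda_1}.
\]
On the left only the end point $\lambda=0$ contributes, and it gives
$2y(0)/\lambda_1=\ell\Lambda/\lambda_1$. Therefore
\[
(\lambda_1-\lambda_2)(b^2-\lambda_1)
\Bigl\langle\frac1{\lambda-\lambda_1}\Bigr\rangle=\ell\,(1-\Lambda/\lambda_1).
\]
Substitution in (\ref{S11}) proves (\ref{diag}) for $i=1$, and the case $i=2$
follows by symmetry. The determinant of the Hessian of $S/n$ is thus
$\ell^2Q(\Lambda)/[16\,Q(0)Q(a^2)Q(b^2)]$. Finally,
\[
\frac{\partial(2J)}{\partial h}=\frac\tau{2\pi},\qquad
\left|\frac{\partial(h,l)}{\partial(\lambda_1,\lambda_2)}\right|^2
=\frac{(\lambda_2-\lambda_1)^2}{4(a^2-b^2)Q(a^2)} .
\]
Division by the squared Jacobian of $(2J,l)$ with respect to
$(\lambda_1,\lambda_2)$ gives (\ref{K}).

\section{Amplitudes of the equatorial and axial orbits}

A clean $\cK$-dimensional family whose Hessian has $p$ positive eigenvalues
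acquires the phase $e^{i\pi(2p+\cK)/4}$ in (\ref{start}). At an equatorial polygon,
with $\ell=2a\sin\phi$, the Hessian splits into two circulant blocks. Their
eigenvalues are
\begin{equation}
-\frac{2\sin\phi}{a}\sin^2\frac{\pi m}{n},\qquad
\frac4\ell\Bigl(\sin^2\frac{\pi m}n-\sin^2\chi\Bigr),\qquad m=0,\dots,n-1,
\label{eig}
\end{equation}
for displacements in the plane and along $z$, respectively. The mixed derivatives
of a chord length have the moduli $\sin\phi/2a$ and $1/\ell$.

We use $\prod_{m=1}^{n-1}4\sin^2(\pi m/n)=n^2$ and
$\prod_{m=0}^{n-1}4[\sin^2(\pi m/n)-\sin^2\chi]=-4\sin^2n\chi$. The first block,
integrated along the family, then gives the factor $2\pi\sqrt{a\sin\phi/2n}$. The
second gives $1/|2\sin n\chi|$. Their product is to be multiplied by
$f(L/\pi n)(k/2\pi)^{1/2}$. We have $p=n-1-2\lfloor n\chi/\pi\rfloor$ for real
$\chi$, and $p=0$ otherwise. In both cases
$i^p/|\sin n\chi|=i^{\,n-1}/\sin n\chi$, which yields $A_\EQ$.

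The axial orbit gives two critical points. At each of them the Hessian consists of
two copies of the second block, with $\ell=2b$ and $\chi=\chi_0$. This yields
$A_\AX$.

At an oblate resonance $\chi=\pi/2$. Then (\ref{eig}) has exactly two zeros, namely
$m=0$ in the first block and $m=n/2$ in the second. Thus $\Sigma_\pm$ are clean at
their equators.

\section{Derivation of the trace formula at the oblate resonances}

We split the trace into pieces located at the corner, at the circles $s_j$, and on
the clean remainder of $\Sigma_\pm$. It suffices to keep the leading order of each
amplitude, since the next order is smaller by $1/k$ and falls within the errors
below.

We treat $\kappa$ and $\eps$ as independent variables. A function $r(\kappa,\eps)$
will be called regular if $r=o(1/|\kappa|)$ for large $|\kappa|$ and
$|\partial_\eps r|\le C/|\kappa|$ for all $\kappa$. Since $k\eps/\kappa$ is
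constant, a regular function satisfies
\begin{equation}
k\,r(\kappa,\eps)=k\,r(\kappa,0)+O(1).
\label{freeze}
\end{equation}
We show that each piece equals its SSPM terms plus $ke^{ikL_\AX}r$ with $r$
regular. The corner supplies, in addition, the first term of (\ref{Gc}).

\subsection{Clean part}

By (\ref{red1}) this piece is $ke^{ikL_\EQ}\int c\,e^{i\kappa F}$, where $F$ is
normalized so that $F=z^2/b^2=1-s$ at $\eps=0$. The only critical set of $F$ in the
support is the equator. It is nondegenerate, and $F=0$ there for all $\eps$. The
integral therefore has an expansion in $|\kappa|^{-1/2},|\kappa|^{-3/2},\dots$,
which may be differentiated in $\eps$. Its first term gives $G_\EQ$. The rest,
together with its $\eps$-derivative, is $O(|\kappa|^{-3/2})$ for large $|\kappa|$
and $O(|\kappa|^{-1/2})$ for small $|\kappa|$. Since
$e^{ikL_\EQ}=e^{ikL_\AX}e^{-i\kappa}$, it is regular.

\subsection{Normal forms}

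On the edge, $S=L_\AX+el$ exactly, with $e=2n(\phi-\chi_0)$. At a resonant point
$\partial_l^2S=0$ and $\partial_l\partial_JS<0$. The Morse lemma with parameter
thus gives $S=L_j-XY$, where $L_j(\eps)$ is the stationary value.

At $\eps=0$ the edge lies in the level set $XY=0$. We may take it to be $Y=0$, with
$X$ increasing with $l$ and $Y>0$ inside the allowed region. For small $\eps$ the
edge is then $Y=-e\,v_1(X,\eps)$ with $v_1$ smooth. Comparing the two expressions
for $S$ on the edge gives $\partial_X(Xv_1)=dl/dX$, so that $v_1>0$ near $X=0$. The
substitution $(X,Y)\to(XU,Y/U)$, with $U$ a positive function, preserves $XY$. For
a circle $s_j$ we take $U=v_1$, and the region becomes $Y\ge-\delta$ with
$\delta=e$.

At the corner there is a second edge, $X=-e\,v_2(Y,\eps)$, with $v_2>0$. Let $d$ be
the value of $v_1v_2$ where the edges meet. The edges are transversal, so there is
a smooth $U>0$ equal to $v_1/\sqrt d$ on the first and to $\sqrt d/v_2$ on the
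second. The region then becomes $X,Y\ge-\delta$ with $\delta=e\sqrt d$. In
particular $L_\MH-L_\AX=\delta^2$.

The nonresonant terms of (\ref{red2}) are integrated by parts across the edge. Up
to $O(1)$ they give
\begin{equation}
ke^{ikL_\AX}\int_0^\infty ds\;g(s,\eps)\,e^{-i\kappa s},
\label{gint}
\end{equation}
with $g$ smooth. Here $s$ is rescaled by a factor $1+O(\eps)$ so that
$kel=-\kappa s$. Near a circle $s_j$ the support of $g$ is compact in $s>0$, and
the integral is regular.

\subsection{Resonant circles}

Put $\hat c(p,Y)=\int dX\,c(X,Y)e^{-ipX}$, which decreases rapidly in $p$. Then
\[
k^2\iint_{Y\ge-\delta}c\,e^{-ikXY}
=k\int_{-k\delta}^\infty dp\;\hat c(p,p/k)
=k\int_{-k\delta}^\infty dp\;\hat c(p,0)+O(1).
\]
The last integral equals $-i\int dX\,c(X,0)e^{ik\delta X}/(X-i0)$. It is
$2\pi c(0,0)\Theta(\delta)$, which gives the SSPM torus term, plus a rapidly
decreasing function of $k\delta$. Both $k\delta$ and $k(L_j-L_\AX)$ are $\kappa$
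times smooth functions of $\eps$, the first of which does not vanish. The rapidly
decreasing part therefore gives a regular function.

\subsection{Corner}

For $c$ smooth and of compact support, let
$I[c]=k^2\iint_{X,Y\ge-\delta}c\,e^{-ikXY}$. The $Y$-integral is
$O(\min(1,1/k|X|))$, so that $I[c]=O(k\ln k)$. Choose a cutoff $\Xi$ equal to 1 near
zero, put $c_0=c(0,0)$, and decompose
\[
c=c_0\,\Xi(X)\Xi(Y)+Xc_1(X)\Xi(Y)+Yc_2(Y)\Xi(X)+XYc_3(X,Y),
\]
where the $c_i$ are smooth and of compact support.

In the first term write $\Xi=1-\bar\Xi$, the integrals being defined with a
convergence factor at infinity. The constant gives $2\pi kc_0N$, by (\ref{N}). Each
term linear in $\bar\Xi$ gives $ikc_0\int\bar\Xi\,e^{ik\delta X}dX/X$. The quadratic
term has neither a boundary nor a stationary point and is negligible.

In the other terms we use $Xe^{-ikXY}=(i/k)\partial_Ye^{-ikXY}$, or the same
relation with $X$ and $Y$ interchanged. The second term gives
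$-ik\int_{-\delta}^\infty c_1e^{ik\delta X}dX$, plus an integral containing
$\Xi'(Y)$. The latter is $O(1)$ because $Y$ stays away from zero. The third term is
analogous. The fourth gives the boundary term
$ik\delta\int c_3(X,-\delta)e^{ik\delta X}dX=O(1)$, plus $I[\tilde c]/k$ with
$\tilde c=-i\partial_Y(Yc_3)$. Altogether,
\begin{equation}
I[c]=2\pi kc_0N
+\frac ki\int_{-\delta}^\infty\frac{c(X,0)+c(0,X)-2c_0}{X}\,e^{ik\delta X}dX
+\frac{I[\tilde c]}k+O(1).
\label{corner}
\end{equation}
The last two terms are $O(\ln k)$. For $\sigma\ge1$ they are $O(1)$, as one sees by
applying (\ref{corner}) to $\tilde c$.

After multiplication by $e^{ikL_\MH}$, the first term is $G_\MH N$. On the ghost
side this holds with the proviso of \S3.3, because the bracket in (\ref{Gc}) is
$O(1/\sigma)$. The second term has the form (\ref{gint}) with $\partial_sg$
integrable, and we add the nonresonant terms to it. An integration by parts turns
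the $s$-integral into $g(0,\eps)/i\kappa$ plus a regular function.

Now let $k\to\infty$ at fixed $\eps\ne0$, and compare the coefficient of
$e^{ikL_\AX}$ with the SSPM. Since the remainder is $O(1)$ uniformly for
$\sigma\ge1$, we obtain
\[
\frac{k\,g(0,\eps)}{i\kappa}-\frac{w(L_\MH)A_\MH}{2\pi\sigma}
=w(L_\AX)A_\AX+O(1).
\]
None of the three terms depends on $k$, so the relation holds for all $k$. The
corner thus gives $\Theta(\delta)G_\MH+G_\AX$, the first term of (\ref{Gc}), and a
regular function.

\subsection{Sum of the pieces}

By (\ref{freeze}), the regular functions are needed only at $\eps=0$. There the
$\kappa$-dependent integrals found above are the end-point terms of (\ref{red2}),
weighted by the partition of unity. Their integrands therefore add up to
(\ref{rho}). This remains true up to $s=1$, where the action variables fail, because
the amplitude in (\ref{red1}) is smooth across the equator. In addition, the term
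$-2c_0/X$ of (\ref{corner}) subtracts $1/s$ from $\varrho$ on the whole half-line,
since $2\pi kc_0=w\cA$.

In forming the regular functions we removed exactly the terms proportional to
$1/\kappa$, $e^{-i\kappa}/\sqrt{-i\kappa}$ and $\Theta(-\kappa)e^{-i\kappa s_j}$.
Their coefficients are fixed by the decay $o(1/|\kappa|)$ of what is left. Hence
$k\sum r(\kappa,0)=w\cA D(\kappa)/i\pi$. By (\ref{freeze}), $w$ may here be evaluated
at $L_\AX(\eta)$. This completes the derivation of (\ref{Gc}) and of its error
bound.

\end{document}
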